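\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Infinitely many degenerate magic angles]{Infinitely many degenerate magic angles in twisted bilayer graphene: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Becker, Humbert and Zworski that the chiral Bistritzer--MacDonald Hamiltonian has infinitely many magic angles with flat bands of multiplicity at least four. The proof comes down to one identity between two Fredholm determinants, obtained by replacing $\pi$ with $(3N+1)\pi$. It applies to every trigonometric polynomial potential which has the symmetries of the model and at least one magic angle. No arithmetic or genericity assumption on the coefficients is needed.
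\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{s:intr}

When one sheet of graphene is laid on another and turned by a small angle, the electronic bands depend strongly on that angle. Bistritzer and MacDonald \cite{BM11} found that at certain \emph{magic} angles the bands nearest to zero energy are almost flat, and superconductivity was later observed near the largest of these angles \cite{Cao}. In the chiral limit of Tarnopolsky--Kruchkov--Vishwanath \cite{magic} the bands are exactly flat. Becker--Humbert--Zworski \cite{bhz3} proved that for infinitely many complex magic angles there are at least four flat bands rather than two. Here we give a simpler proof of their theorem, which also yields a more general statement.

The chiral Hamiltonian is
\begin{equation}
\label{eq:H}
H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\qquad
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U_+(z)\\ \alpha U_-(z)&2D_{\bar z}\end{pmatrix},
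\end{equation}
where $z\in\CC$, $D_{\bar z}=-i\partial_{\bar z}$, and $\alpha\in\CC$ plays the role of the inverse angle. Put $\omega=e^{2\pi i/3}$, $\langle z,w\rangle=\operatorname{Re}(z\bar w)$ and $e_\nu(z)=e^{i\langle z,\nu\rangle}$. The moir\'e lattice, its dual and the Dirac point are
\[
\Lambda=\tfrac{4\pi i}{3}(\ZZ+\omega\ZZ),\qquad \Lambda^*=\sqrt3\,(\ZZ+\omega\ZZ),\qquad K=i .
\]
Note that $K\notin\Lambda^*$, while $3K$ and $\omega K-K$ belong to $\Lambda^*$. We call $U=(U_+,U_-)$ \emph{admissible} if $U_\pm$ are trigonometric polynomials with the symmetries
\[
U_\pm(z+\gamma)=e^{\pm i\langle\gamma,K\rangle}U_\pm(z),\quad\gamma\in\Lambda,\qquad U_\pm(\omega z)=\omega U_\pm(z).
\]
Equivalently, for some finite sets $S_\pm=\omega S_\pm\subset\pm K+\Lambda^*$,
\begin{equation}
\label{eq:U}
U_\pm=\sum_{p\in S_\pm}c_pe_p,\qquad c_p\in\CC,\qquad c_{\omega p}=\omega c_p .
\end{equation}
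The main example is the Bistritzer--MacDonald potential
\begin{equation}
\label{eq:BM}
U_\pm(z)=\sum_{\ell=0}^2\omega^\ell e^{\pm\frac12(z\bar\omega^\ell-\bar z\omega^\ell)}=\sum_{a^3=1}a\,e_{\pm ia}(z).
\end{equation}

Floquet theory takes place on the spaces
\[
\begin{gathered}
\mathscr H_\pm:=\{u\in L^2_{\rm loc}(\CC):u(z+\gamma)=e^{\pm i\langle\gamma,K\rangle}u(z),\ \gamma\in\Lambda\},\\
L^2_0:=\mathscr H_-\oplus\mathscr H_+,\qquad H^1_0:=L^2_0\cap H^1_{\rm loc}.
\end{gathered}
\]
The bands of $H(\alpha)$ are $\pm E_j(\alpha,k)$, $k\in\CC$, where $0\le E_1(\alpha,k)\le E_2(\alpha,k)\le\cdots$ are the singular values of $D(\alpha)+k$ on $L^2_0$, with domain $H^1_0$; see \cite[\S3]{survey}.

\medskip
\noindent
{\bf Definition} (Magic angles and multiplicities \cite{bhz3}). {\em The set of magic parameters is $\mathcal A(U):=\{\alpha\in\CC:E_1(\alpha,\bullet)\equiv0\}$. The multiplicity $m(\alpha)$ of $\alpha\in\mathcal A(U)$ is the largest $j$ with $E_j(\alpha,\bullet)\equiv0$. We say that $\alpha$ is simple if $m(\alpha)=1$ and degenerate if $m(\alpha)\ge2$.}
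\medskip

Thus $H(\alpha)$ has $2m(\alpha)$ flat bands at zero energy. The first result is \cite[Theorem 3]{bhz3}.

\begin{theo}[Degenerate magic angles]
\label{t:BM}
The potential \eqref{eq:BM} has infinitely many degenerate $\alpha\in\mathcal A(U)$.
\end{theo}

The same proof gives a general dichotomy.

\begin{theo}[Arbitrary coefficients]
\label{t:gen}
Let $U$ be admissible. Then $\mathcal A(U)$ is either empty or contains infinitely many degenerate $\alpha$.
\end{theo}

This contains \cite[Theorems 6 and 7]{bhz3}. There the dichotomy is obtained for $U_-(z)=U_+(-z)$, provided that the coefficients lie in $\pi\mathbb Q(\omega/\sqrt3)$ or in a Baire generic set. (Those theorems use rescaled coordinates, which multiplies all the $c_p$ by one constant.) The first alternative can occur, for instance when $U_-=0$. The results of \cite{bhz3} on zero counts, rigidity, generic simplicity and Chern numbers are neither used nor reproved here.

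We keep the basic idea of \cite{bhz1,bhz3}: traces of powers of a Birman--Schwinger operator carry a factor of $\pi$, the same traces twisted by a rotation do not, and $\pi$ is transcendental. In \cite{bhz3} this idea is implemented with four tools. They are the spectral characterization of magic angles \cite{beta}, which rests on protected states; a rigidity theorem, which rests on Wronskians and the Riemann--Roch theorem; the trace formula of \cite{bhz1}; and an analysis of the top power of $\pi$ in Newton's identities. A category argument then gives the generic statement.

Below, the first tool is replaced by Liouville's theorem (\S\ref{s:prop}), the second by writing down two Bloch functions (\S\ref{s:zeros}), and the third by one application of Stokes' formula (\S\ref{s:trace}). The main new point replaces both the fourth tool and the category argument. We use two entire functions: $F_U$, which vanishes at $\alpha^4$ for every magic $\alpha$, and $f_U$, each zero of which produces a degenerate $\alpha$. If $\sigma$ is an automorphism of $\CC$ which fixes the algebraic numbers and sends $\pi$ to $(3N+1)\pi$, then
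\[
\sigma(f_U)=f_{\sigma U}\,F_{\sigma U}^{\,N},
\]
where $\sigma$ acts on Taylor and Fourier coefficients. When magic angles exist, the right hand side has a zero of order at least $N$. Since $N$ is arbitrary, $f_U$ is not a polynomial, and this forces it to have infinitely many zeros (\S\ref{s:inf}).

No earlier result about the model is assumed. Beyond textbook analysis and algebra, we quote only the transcendence of $\pi$ \cite{Lin} and the formulas \eqref{eq:det} for Fredholm determinants.

\section{Properties of the Birman--Schwinger operator}
\label{s:prop}

The functions $e_\nu$, $\nu\in\pm K+\Lambda^*$, form an orthonormal basis of $\mathscr H_\pm$ for the normalized measure on $\CC/\Lambda$. With $\Omega u(z):=u(\omega z)$ we have
\begin{equation}
\label{eq:basis}
2D_{\bar z}e_\nu=\nu e_\nu,\qquad e_pe_\nu=e_{\nu+p},\qquad \Omega e_\nu=e_{\bar\omega\nu}.
\end{equation}
In particular, $\Omega$ is unitary on $\mathscr H_\pm$, and $U_\pm$ maps $\mathscr H_\pm$ to $\mathscr H_\mp$. Following \cite{beta}, for $k\notin\mathcal K_0:=\{K,-K\}+\Lambda^*$ we put
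\[
R_k:=(2D_{\bar z}+k)^{-1},\qquad A_k:=R_kU_+R_kU_-:\mathscr H_-\to\mathscr H_- .
\]
The value $k=0$ is allowed, and for $u=(u_1,u_2)\in L^2_0$,
\begin{equation}
\label{eq:BS}
D(\alpha)u=0\quad\Longleftrightarrow\quad u_1=\alpha^2A_0u_1,\quad u_2=-\alpha R_0U_-u_1 .
\end{equation}
Since $\sum_\nu|\nu+k|^{-4}<\infty$, the operator $R_k$ lies in the Schatten class of order four. Hence $A_k$ is a holomorphic family of Hilbert--Schmidt operators and $A_k^2$ is of trace class. From \eqref{eq:basis} we get $\Omega R_kU_\pm=R_{\bar\omega k}U_\pm\Omega$ and
\begin{equation}
\label{eq:sym}
\Omega A_k\Omega^{-1}=A_{\bar\omega k},\qquad e_{-p}A_ke_p=A_{k+p},\quad p\in\Lambda^*.
\end{equation}

Let $B$ be a trace class operator with non-zero eigenvalues $\lambda_j$, repeated according to algebraic multiplicity. Then $\det(I-tB)$ is an entire function of $t$, and
\begin{equation}
\label{eq:det}
\det(I-tB)=\sum_{n\ge0}(-t)^n\tr\wedge^nB=\prod_j(1-t\lambda_j)=\exp\Big(-\sum_{n\ge1}\frac{t^n}{n}\tr B^n\Big),
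\end{equation}
the last equality holding for small $t$; see \cite[Chapters 3 and 5]{Simon}. By the product formula, such a determinant is a polynomial if it has finitely many zeros, and equals $1$ if it has none.

The projection $\Pi:=\frac13(I+\Omega+\Omega^2)$ onto rotation invariant functions commutes with $A_0$. The two functions mentioned in \S\ref{s:intr} are
\begin{equation}
\label{eq:Ff}
F_U(t):=\det(I-tA_0^2),\qquad f_U(t):=\det(I-t\,\Pi A_0^2).
\end{equation}

The next proposition is a form of \cite[Theorem 2]{beta}. We prove it without protected states. For a related use of the rotation to count multiplicities modulo three, see \cite[\S3]{gaz}.

\begin{prop}
\label{p:const}
For every $n\ge1$, $\tr A_k^{2n}$ is independent of $k\in\CC\setminus\mathcal K_0$.
\end{prop}

\begin{proof}
By \eqref{eq:det} it suffices to show that $\varphi(k):=\tr\wedge^n(A_k^2)=\tr\big((\wedge^nA_k)^2\big)$ is constant for every $n$. This function is holomorphic outside $\mathcal K_0$. By \eqref{eq:sym} it is $\Lambda^*$-periodic and satisfies $\varphi(\omega k)=\varphi(k)$.

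Let $k_0\in\mathcal K_0$. Exactly one of the eigenvalues $(\nu+k)^{-1}$ of $R_k$ on $\mathscr H_-\oplus\mathscr H_+$ is singular at $k_0$, and the two factors $R_k$ in $A_k$ act on different summands. Hence
\[
A_k=\widetilde A_k+(k-k_0)^{-1}P,\qquad\operatorname{rank}P\le1,
\]
where $\widetilde A_k$ is a Hilbert--Schmidt family holomorphic near $k_0$. In the expansion of $A_kv_1\wedge\dots\wedge A_kv_n$, every term in which $P$ occurs more than once vanishes. So $\wedge^nA_k$ has at most a simple pole at $k_0$, and $\varphi$ has at most a double pole.

On the other hand, $\omega k_0-k_0\in\Lambda^*$ gives $\varphi(k_0+\omega\zeta)=\varphi(k_0+\zeta)$. The Laurent series of $\varphi$ at $k_0$ is therefore a series in $\zeta^3$, and there is no pole. Being entire and periodic, $\varphi$ is constant.
\end{proof}

\section{Zeros and degenerate bands}
\label{s:zeros}

A zero of an element of $\ker D(\alpha)$ produces a flat band. This is the mechanism of \cite{magic}, which has a precursor in \cite{dun}; see also \cite{bhz2}. As noted in \cite[\S3]{bhz3}, rotation invariant elements have two forced zeros. These two observations are all that we need about multiplicities.

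\begin{prop}
\label{p:deg}
If $f_U(t)=0$, then $t=\alpha^4$ for some degenerate $\alpha\in\mathcal A(U)$.
\end{prop}

\begin{proof}
The operator $I-tA_0^2=(I-\sqrt tA_0)(I+\sqrt tA_0)$ is not injective on the range of $\Pi$, so one of its factors is not. Thus $u_1=\alpha^2A_0u_1$ for some $u_1=\Omega u_1\ne0$ and some $\alpha$ with $\alpha^4=t$. Since $\Omega$ commutes with $R_0U_-$, \eqref{eq:BS} gives $u\in L^2_0\setminus\{0\}$ with $D(\alpha)u=0$ and $u(\omega z)=u(z)$. By ellipticity, $u$ is smooth.

Let $z_S:=4\pi/(3\sqrt3)$. Then $2z_S\notin\Lambda$, and
\[
\gamma_0:=\omega z_S-z_S=\tfrac{4\pi i}3(1+\omega)\in\Lambda,\qquad e^{i\langle\gamma_0,K\rangle}=\omega .
\]
Hence $u(\pm z_S)=u(\pm z_S\pm\gamma_0)=\operatorname{diag}(\omega^{\mp1},\omega^{\pm1})\,u(\pm z_S)$, and so $u$ vanishes on $\pm z_S+\Lambda$.

For $k\notin\Lambda^*$ consider the $\Lambda$-periodic Green function
\[
G_k:=\frac1{|\CC/\Lambda|}\sum_{p\in\Lambda^*}\frac{e_p}{p+k},\qquad(2D_{\bar z}+k)G_k=\sum_{\gamma\in\Lambda}\delta_\gamma .
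\]
Since $2D_{\bar z}(e_kG_k)=\sum_\gamma e_k(\gamma)\delta_\gamma$, the function $e_kG_k$ is meromorphic, with simple poles exactly at $\Lambda$. Put $v_\pm(z):=G_k(z\mp z_S)u(z)$. In the sense of distributions,
\[
(D(\alpha)+k)v_\pm=\sum_{w\in\pm z_S+\Lambda}u(w)\delta_w=0 ,
\]
so $v_\pm$ are smooth and belong to $H^1_0$.

If $b_+v_++b_-v_-=0$, then the meromorphic function
\[
e_k(z)\big(b_+G_k(z-z_S)+b_-G_k(z+z_S)\big)
\]
vanishes on the non-empty open set $\{u\ne0\}$, hence everywhere. Taking residues at $\pm z_S$ gives $b_\pm=0$. Thus $v_\pm$ are linearly independent, and $E_2(\alpha,k)=0$ for $k\notin\Lambda^*$. By continuity of singular values, $E_2(\alpha,\bullet)\equiv0$.
\end{proof}

\section{Trace computations}
\label{s:trace}

\subsection{Traces as polynomials in the potential}

Fix the sets $S_\pm$ in \eqref{eq:U} and write $c=(c_p)_{p\in S_+\cup S_-}$. A \emph{walk} of length $4n$ is a sequence $(p_1,\dots,p_{4n})$ with $p_j\in S_-$ for odd $j$ and $p_j\in S_+$ for even $j$. We put $s_j:=p_1+\dots+p_j$ and call the walk \emph{closed} if $s_{4n}=0$. By \eqref{eq:basis},
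\begin{equation}
\label{eq:walk}
A_k^{2n}e_\nu=\sum_{\text{walks}}\Big(\prod_{j=1}^{4n}\frac{c_{p_j}}{k+\nu+s_j}\Big)e_{\nu+s_{4n}},\qquad\nu\in-K+\Lambda^*,
\end{equation}
and the sum is finite. The diagonal entries of $A_k^{2n}$ are therefore $g_n(k+\nu)$, where
\[
g_n(\zeta):=\sum_{\text{closed walks}}\ \prod_{j=1}^{4n}\frac{c_{p_j}}{\zeta+s_j}.
\]
This rational function is $\mathcal O(|\zeta|^{-4})$ at infinity, and its set of poles, $W$, is contained in $Z:=\{0,K\}+\Lambda^*$.

The two parts of the next proposition correspond to \cite[Theorems 4 and 5]{bhz1} and to \cite[\S4.2]{bhz3}. The form \eqref{eq:res} of the residue formula appears in Zeng \cite[\S3.2]{Zeng}. The proofs of that formula in \cite{bhz1,Zeng} sum contour integrals over strips or triangles; we average over $k$ instead. We write $\Qbar\subset\CC$ for the field of algebraic numbers.

\begin{prop}
\label{p:trace}
For every $n\ge1$ there are polynomials $q_n,r_n$ with coefficients in $\Qbar$, depending only on $n$ and $S_\pm$, such that for all $U$ of the form \eqref{eq:U},
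\begin{equation}
\label{eq:qr}
\tr A_0^{2n}=\pi q_n(c),\qquad\tr\big((\Omega+\Omega^2)A_0^{2n}\big)=r_n(c).
\end{equation}
More precisely,
\begin{equation}
\label{eq:res}
\tr A_0^{2n}=-\frac{2\pi}{3\sqrt3}\sum_{w\in W}\bar w\,\Res_wg_n .
\end{equation}
\end{prop}

\begin{proof}
Let $\tau:=\tr A_0^{2n}$. Proposition \ref{p:const}, with $k=\zeta+K$, says that
\[
\sum_{p\in\Lambda^*}g_n(\zeta+p)=\tau,\qquad\zeta\notin Z .
\]
We integrate this over the torus $\CC/\Lambda^*$, of area $3\sqrt3/2$, with the discs of radius $\varepsilon$ about $0$ and $K$ removed:
\[
\big(\tfrac{3\sqrt3}2-2\pi\varepsilon^2\big)\tau=\int_{\dist(\zeta,Z)>\varepsilon}g_n\,dm=\int_{\dist(\zeta,W)>\varepsilon}g_n\,dm+\mathcal O(\varepsilon^2).
\]
Here $dm$ is Lebesgue measure. Away from $W$ we have $g_n=\partial_{\bar\zeta}(\bar\zeta g_n)$, and $\bar\zeta g_n=\mathcal O(|\zeta|^{-3})$ at infinity. On the circle $|\zeta-w|=\varepsilon$ we have $\bar\zeta=\bar w+\varepsilon^2/(\zeta-w)$. By Stokes' formula, the last integral equals
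\[
-\frac1{2i}\sum_{w\in W}\oint_{|\zeta-w|=\varepsilon}\bar\zeta g_n(\zeta)\,d\zeta
=-\pi\sum_{w\in W}\Big(\bar w\Res_wg_n+\varepsilon^2\Res_w\frac{g_n(\zeta)}{\zeta-w}\Big).
\]
Letting $\varepsilon\to0$ gives \eqref{eq:res}. The numbers $s_j$ are algebraic, and hence so are their conjugates and the residues of $\prod_j(\zeta+s_j)^{-1}$. Expanding \eqref{eq:res} over closed walks gives $q_n$.

For $\ell=1,2$, \eqref{eq:basis} and \eqref{eq:walk} show that a walk contributes to the diagonal entry of $\Omega^\ell A_0^{2n}$ at $e_\nu$ only if $\nu+s_{4n}=\omega^\ell\nu$. This equation determines $\nu$ from the walk. So $\tr(\Omega^\ell A_0^{2n})$ is a finite sum of terms $\prod_jc_{p_j}/(\nu+s_j)$, whose denominators are algebraic. This gives $r_n$.
\end{proof}

\subsection{The Bistritzer--MacDonald potential}

For the potential \eqref{eq:BM} we need one non-vanishing trace:
\begin{equation}
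\label{eq:4pi}
\tr A_0^2=4\pi/\sqrt3 .
\end{equation}
This value was found in \cite{beta}, and we check it using \eqref{eq:res}. Let $a,b$ run over the cube roots of unity. The sum $a+b$ determines the unordered pair $\{a,b\}$. So the closed walks of length four are $i(-a,a,-b,b)$ with any $a,b$, and $i(-a,b,-b,a)$ with $a\ne b$. Since $\sum_aa^2/(\zeta-a)=3\zeta/(\zeta^3-1)$,
\[
g_1(i\zeta)=\frac9{(\zeta^3-1)^2}+\sum_{a\ne b}\frac{a^2b^2}{\zeta(\zeta-a)^2(\zeta-a+b)} .
\]
The sum in \eqref{eq:res} is the same for $g_1(i\zeta)$ as for $g_1(\zeta)$. The first term has residue $-2a$ at each $a$, and contributes $-6$. The term indexed by $a\ne b$ has residue $-(a+b)$ at $a$ and residue $a^2/(a-b)$ at $a-b$. It contributes
\[
-\bar a(a+b)+a^2\,\frac{\bar a-\bar b}{a-b}=-\Big(1+\frac ba+\frac ab\Big)=0 .
\]
This proves \eqref{eq:4pi}.

\section{Infinitely many degenerate magic angles}
\label{s:inf}

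\begin{prop}
\label{p:inf}
If $U$ is admissible and $F_U\not\equiv1$, then $f_U$ has infinitely many zeros.
\end{prop}

\begin{proof}
Suppose not. Then $f_U$ is a polynomial, by \eqref{eq:det}. Fix an integer $N>\deg f_U$. There is a field automorphism $\sigma$ of $\CC$ with
\[
\sigma|_{\Qbar}=\operatorname{id},\qquad\sigma(\pi)=(3N+1)\pi .
\]
Indeed, $\pi$ is transcendental, so it belongs to a transcendence basis $T$ of $\CC$ over $\Qbar$. Multiplying this one basis element by $3N+1$ defines an automorphism of $\Qbar(T)$ over $\Qbar$, which extends to the algebraic closure $\CC$.

Let $\sigma U$ be the potential with coefficients $\sigma c:=(\sigma(c_p))$. It is again of the form \eqref{eq:U}, since $\sigma(\omega)=\omega$. By \eqref{eq:det}, \eqref{eq:Ff} and \eqref{eq:qr}, we have the identities of formal power series
\[
F_U(t)=\exp\Big(-\sum_{n\ge1}\frac{t^n}n\,\pi q_n(c)\Big),\qquad
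f_U(t)=\exp\Big(-\sum_{n\ge1}\frac{t^n}n\,\frac{\pi q_n(c)+r_n(c)}3\Big),
\]
and the same identities with $\sigma U,\sigma c$ in place of $U,c$.

Let $\sigma$ act on formal power series coefficient by coefficient. This action commutes with the exponential of a series without constant term, because each coefficient of the exponential is a polynomial over $\mathbb Q$ in finitely many coefficients of the series. (In particular, no continuity of $\sigma$ is involved.) Since
\[
\sigma\Big(\frac{\pi q_n(c)+r_n(c)}3\Big)=\frac{\pi q_n(\sigma c)+r_n(\sigma c)}3+N\pi q_n(\sigma c)
\]
and $\sigma(\pi q_n(c))=(3N+1)\pi q_n(\sigma c)$, we obtain
\begin{equation}
\label{eq:key}
\sigma(f_U)=f_{\sigma U}\,F_{\sigma U}^{\,N},\qquad\sigma(F_U)=F_{\sigma U}^{\,3N+1}.
\end{equation}
The right hand sides are entire, so these are identities of entire functions.

As $F_U\not\equiv1$, the second identity gives $F_{\sigma U}\not\equiv1$. By \eqref{eq:det}, $F_{\sigma U}$ has a zero. The first identity then shows that $\sigma(f_U)$ has a zero of order at least $N$. This is impossible, since $\sigma(f_U)$ is a non-zero polynomial of degree $\deg f_U<N$.
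\end{proof}

\begin{proof}[Proof of Theorems \ref{t:BM} and \ref{t:gen}]
For the potential \eqref{eq:BM}, \eqref{eq:4pi} gives $F_U'(0)=-4\pi/\sqrt3$. For an admissible $U$ with some $\alpha\in\mathcal A(U)$ we have $\ker_{H^1_0}D(\alpha)\ne\{0\}$, and \eqref{eq:BS} gives $F_U(\alpha^4)=0$. In both cases $F_U\not\equiv1$. By Proposition \ref{p:inf}, $f_U$ has infinitely many zeros. By Proposition \ref{p:deg}, each of them is the fourth power of a degenerate element of $\mathcal A(U)$.
\end{proof}

\noindent
{\bf Remarks.} 1. Theorem \ref{t:BM} alone does not need an automorphism of $\CC$. There the $c_p$ are algebraic, so the Taylor coefficients of $f_U$ and $F_U$ lie in the polynomial ring $\Qbar[\pi]$, and $\sigma$ is just the substitution of $(3N+1)\pi$ for $\pi$. The first identity in \eqref{eq:key} reads $\sigma(f_U)=f_UF_U^N$.

\smallskip
\noindent
2. On any finite dimensional space of admissible potentials containing \eqref{eq:BM}, the quartic polynomial $q_1$ is not identically zero, by \eqref{eq:4pi}. Since $F_U'(0)=-\pi q_1(c)$, every potential in the open dense set $\{q_1\ne0\}$ has infinitely many degenerate magic angles.

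\begin{thebibliography}{99}

\bibitem{beta} S.~Becker, M.~Embree, J.~Wittsten and M.~Zworski, \emph{Mathematics of magic angles in a model of twisted bilayer graphene}, Probab. Math. Phys. {\bf 3} (2022), 69--103.

\bibitem{bhz1} S.~Becker, T.~Humbert and M.~Zworski, \emph{Integrability in the chiral model of magic angles}, Comm. Math. Phys. {\bf 403} (2023), 1153--1169; arXiv:2208.01620.

\bibitem{bhz2} S.~Becker, T.~Humbert and M.~Zworski, \emph{Fine structure of flat bands in a chiral model of magic angles}, arXiv:2208.01628.

\bibitem{bhz3} S.~Becker, T.~Humbert and M.~Zworski, \emph{Degenerate flat bands in twisted bilayer graphene}, arXiv:2306.02909.

\bibitem{BM11} R.~Bistritzer and A.~H.~MacDonald, \emph{Moir\'e bands in twisted double-layer graphene}, Proc. Natl. Acad. Sci. USA {\bf 108} (2011), 12233--12237.

\bibitem{Cao} Y.~Cao et al., \emph{Unconventional superconductivity in magic-angle graphene superlattices}, Nature {\bf 556} (2018), 43--50.

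\bibitem{dun} B.~A.~Dubrovin and S.~P.~Novikov, \emph{Ground states in a periodic field. Magnetic Bloch functions and vector bundles}, Soviet Math. Dokl. {\bf 22} (1980), 240--244.

\bibitem{gaz} J.~Galkowski and M.~Zworski, \emph{An abstract formulation of the flat band condition}, arXiv:2307.04896.

\bibitem{Lin} F.~Lindemann, \emph{\"Uber die Zahl $\pi$}, Math. Ann. {\bf 20} (1882), 213--225.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Mathematical Surveys and Monographs {\bf 120}, AMS, 2005.

\bibitem{magic} G.~Tarnopolsky, A.~J.~Kruchkov and A.~Vishwanath, \emph{Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. {\bf 122} (2019), 106405.

\bibitem{Zeng} H.~Zeng, \emph{Trace formulas for TBG}, arXiv:2609.13080.

\bibitem{survey} M.~Zworski, \emph{Mathematical results on the chiral models of twisted bilayer graphene}, with an appendix by M.~Yang and Z.~Tao, J. Spectr. Theory {\bf 14} (2024), 1063--1107.

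\end{thebibliography}

\end{document}
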